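# Strictly δ-lc pairs and boundedness of klt n-complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shokurov expected that strict δ-log canonicity could replace Fano type in his conjecture on $a$-$n$-complements. We disprove this for every $a>0$. For pairs with nef anti-log canonical divisor and multiplicities in a finite rational set, we show that the condition characterizes boundedness of klt complements, and that the original expectation holds over a point.

## 1. Introduction

We start from two notions of [Sh].

**Definition 1.** Let $(X/Z\ni o,B)$ be a pair with a boundary $B$. An *$\mathbb R$-complement* is a divisor $B^+\ge B$ such that, over a neighborhood of $o$, the pair $(X,B^+)$ is lc and $K+B^+\sim_{\mathbb R}0$. Then $(X/Z\ni o,B^+)$ is a *0-pair*. If $n(K+B^+)\sim0$, then $B^+$ is a *monotonic $n$-complement*.

For a general *$n$-complement*, the inequality $b^+\ge b$ between multiplicities is replaced by $b^+\ge\lfloor(n+1)b\rfloor/n$ whenever $b<1$.

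A pair is *$a$-lc over $o$* if every prime b-divisor whose center maps to $o$ has log discrepancy at least $a$.

**Definition 2** ([Sh, §13]). Let $(X/Z\ni o,D)$ be a 0-pair. Consider a birational contraction $X\dashrightarrow Y$ and a contraction $Y\to T$, both over $Z$. For a prime b-divisor $Q$ of $T$, put
$$c_Q(D)=\inf_P\ a(P;X,D)/m_P ,$$
where $P$ runs through the prime b-divisors of $X$ with $\operatorname{ord}_P|_{\mathbb C(T)}=m_P\operatorname{ord}_Q$ and $m_P>0$.

The pair is *strictly $\delta$-lc* if $c_Q(D)\ge\delta$ for all $Y,T,Q$ over some neighborhood of $o$. It is *strictly $\delta$-lc over $o$* if this holds for all $Q$ over $o$.

The choice $T=X$ shows that a strictly $\delta$-lc pair is $\delta$-lc. The converse fails because of multiple fibers.

Conjecture 5 of [Sh] predicts, for weak Fano type, that an $\mathbb R$-complement which is $a$-lc over $o$ can be replaced by one of bounded index. Multiple fibers of genus one fibrations show that some hypothesis is needed. The Addendum to that conjecture, called *Shokurov's Addendum* below, proposes that a strictly $\delta$-lc over $o$ $\mathbb R$-complement is enough. It also predicts bounded lc index for maximal $a$-lc 0-pairs with this property.

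Our first theorem describes what the strict condition controls. Throughout, $d$ is a positive integer and $\Gamma\subset[0,1]\cap\mathbb Q$ is a finite set.

**Theorem 1** (Boundedness of klt complements).

1. *For every $\delta>0$ there is $n=n(d,\Gamma,\delta)$ with the following property. Suppose that $\dim X=d$, $B\in\Gamma$, and $-(K+B)$ is $\mathbb Q$-Cartier and nef over $Z$. If $(X/Z\ni o,B)$ has a strictly $\delta$-lc $\mathbb R$-complement, then it has a monotonic klt $n$-complement.*
2. *Conversely, for every $n$ there is $\delta=\delta(d,n)>0$ such that every klt $n$-complement in dimension $d$ is strictly $\delta$-lc.*

**Theorem 2** (Global $a$-$n$-complements). *In Theorem 1(1), let $Z$ be a point. Then $-n(K+B)$ is Cartier and free for some $n=n(d,\Gamma,\delta)$. If, in addition, $(X,B)$ has an $a$-lc $\mathbb R$-complement, then it has a monotonic $a$-lc $n'$-complement with $n'=n'(d,\Gamma,\delta,a)$.*

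**Addendum 1.** *The complements of Theorems 1 and 2 exist without the assumption that $-(K+B)$ is $\mathbb Q$-Cartier and nef if $d\le5$. The same holds in any dimension in which effective klt pairs have log minimal models.*

Over a base of positive dimension the value $a$ cannot be preserved.

**Theorem 3** (Unboundedness of $a$-$n$-complements). *Let $a>0$ and $k=\lceil a\rceil-1$. There are $\delta>0$ and pairs $(X_r/Z\ni o,0)$, $r\ge2$, with $\dim X_r=k+3$ and $\dim Z=k+1$, such that:*

1. *$-K_{X_r}$ is nef over $Z$;*
2. *the pair has a klt $\mathbb R$-complement which is $a$-lc over $o$ and strictly $\delta$-lc over $o$;*
3. *no $n$-complement with $n<r$ is $a$-lc over $o$.*

**Addendum 2.** *Shokurov's Addendum remains false if strictness is required over a whole neighborhood of $o$. Its prediction on lc indices is false too. Both failures occur for smooth threefolds over surfaces.*

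These results fall short of the main open problems in this direction. We prove neither Conjecture 5 for Fano type nor the Gap conjecture of [Sh]. Theorem 3 shows that the route to Conjecture 5 through the Addendum, suggested in [Sh], cannot work as stated.

**Earlier work.** Bounded lc complements for Fano type are due to Birkar [B1] for hyperstandard multiplicities; [Sh] treats general ones. Bounded klt complements for Fano type were obtained by Birkar [B3] over curves, by B. Chen [C] over surfaces, and in [O1], [O2] over any base. Theorem 1 extends the last result beyond Fano type, under a condition which is also necessary. For surfaces, see Chen and Han [CH]. A different failure of bounded index, for non-klt singularities, is given by Nakamura and Shibata [NS].

**What is used?** The counterexamples are elementary. The positive results depend on the following statements, of which (A)–(C) come from preprints of 2026.

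**(A)** *Index theorem* ([O3]; [JL] in dimension at most 3). For connected projective slc pairs $(F,\Delta)$ of a fixed dimension, with $K_F+\Delta\sim_{\mathbb Q}0$ and multiplicities in a fixed finite rational set, a fixed multiple of $K_F+\Delta$ is Cartier and linearly trivial.

**(B)** *Abundance.* For a projective klt $\mathbb Q$-pair, a nef $K+\Delta$ is numerically equivalent to a semiample divisor [O4]. Hence it is semiample [CKP].

**(C)** *Uniform Cartier sections* [O2]. Let $(T,\Theta)$ be an $\varepsilon$-lc $\mathbb Q$-pair of dimension at most $d$. Let $T\to Z$ be a Fano type contraction with $\dim Z>0$ and $-(K_T+\Theta)$ nef over $Z$. Near every closed $z\in Z$ there is a nonzero function $h$ vanishing at $z$ such that $(T,\Theta+\tau\operatorname{div}h)$ is lc, where $\tau=\tau(d,\varepsilon)>0$.

**(D)** *Lc complements* [Sh, Theorem 4]. Let $(T/Z\ni z,C+\mathcal M)$ be an lc bd-pair of index $q$ and dimension at most $d$. Suppose that $qC$ is integral, $T/Z$ has Fano type, and $-(K_T+C+\mathcal M_T)$ is ample over $Z$. Then the bd-pair has a monotonic $n$-complement with $n=n(d,q)$. To obtain this form, take the indices in that theorem divisible by $q$ and pass to their least common multiple.

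Section 2 contains the counterexamples. Section 3 bounds the denominators in adjunction. Section 4 constructs complements on the base of the anticanonical fibration, and Section 5 lifts them.

### 1.1. Notation and terminology

Varieties are normal and quasiprojective over $\mathbb C$. Contractions are projective, $X\to Z$ is a contraction, and $o$ is a closed point. We shrink $Z$ freely and take it affine. The notation $B\in\Gamma$ means that all nonzero multiplicities of $B$ belong to $\Gamma$. Log discrepancies are denoted by $a(P;X,B)$.

A *bd-pair of index $q$* is a generalized pair $(T,C+\mathcal M)$ with $C\ge0$, where $\mathcal M$ is b-nef over $Z$ and $q\mathcal M$ is b-Cartier.

## 2. Elementary examples

Fix an elliptic curve $E$ with an invariant form $de$. Let $\mu_r$ act on $E$ through translation by a point of order $r$.

*Proof of Theorem 3.* Put $p=\lfloor1/(a-k)\rfloor+1$. Then $p\ge2$ and
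$$k+1/p<a\le k+2/p .$$

*Step 1. Construction.* Let
$$W=\mathbb P^1_z\times\mathbb A^1_u\times\mathbb A^k_x\times E .$$
Let $\xi\in\mu_p$ act by $(z,u)\mapsto(\xi z,\xi u)$. Let $\zeta\in\mu_r$ act by $z\mapsto\zeta z$ and by translation on $E$. Put
$$X=X_r=W/(\mu_p\times\mu_r)\longrightarrow Z=\operatorname{Spec}\mathbb C[t,x],\qquad t=u^p,$$
and let $o$ be the origin.

Only elements of $\mu_p$ have fixed points, so $W\to X$ is étale in codimension one. The singular locus of $X$ is given by $u=0$, $z\in\{0,\infty\}$. Its transversal types are $\frac1p(1,1)$ and $\frac1p(-1,1)$. The divisor $-K_X$ is nef over $Z$, because $-K_W$ is.

*Step 2. An $\mathbb R$-complement.* The invariant divisor $D_W=\frac2{pr}\{z^{pr}=1\}$ descends to a klt $\mathbb R$-complement $D$. Its support misses the singular locus.

Let $P$ be a prime b-divisor over $o$. If its center lies in the singular locus, the toric formula for log discrepancies gives $a(P;X,D)\ge k+2/p$. Otherwise, near the generic point of the center, $D$ has normal crossings with the $k+1$ reduced divisors $\{t=0\}$ and $\{x_i=0\}$. Hence $a(P;X,D)\ge k+1$. Thus $(X,D)$ is $a$-lc over $o$.

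The pair $(W,D_W+\{u=0\})$ is lc, so $a(P;X,D)\ge\frac1p\operatorname{ord}_Pt$ for every $P$. In Definition 2, if $Q$ lies over $o$, then
$$\operatorname{ord}_Pt=m_P\operatorname{ord}_Qt\ge m_P .$$
So $(X,D)$ is strictly $1/p$-lc over $o$.

*Step 3. Complements of small index.* Let $B^+$ be an $n$-complement. Then $B^+\ge0$, and the pullback of $nB^+$ is the divisor of an invariant section of $-nK_W$ over a neighborhood of $o$. Such a section has the form
$$\sum_{|j|\le n}h_j(u,x)\,z^j\,\bigl(z\partial_z\wedge\partial_u\wedge\partial_{x_1}\wedge\dots\wedge\partial_{x_k}\wedge\partial_e\bigr)^{\otimes n}.$$
If $n<r$, then $\mu_r$-invariance leaves only $j=0$. Hence $B^+$ contains the image of $\{z=0\}$ with multiplicity one.

The monomial valuation with weights $1/p$ on $z,u$ and $1$ on each $x_i$ defines a prime b-divisor $P$ of $X$ over $o$. It satisfies
$$a(P;X,B^+)\le k+2/p-1/p<a. \qquad\square$$

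*Proof of Addendum 2.* Fix $p\ge1$. Let $\mu_r$ act on $\mathbb A^2_{x,y}$ with weights $(1,-1)$, and put
$$X=(\mathbb A^2\times E)/\mu_r\longrightarrow Z=\mathbb A^2/\mu_r,$$
$$B=\Bigl(1-\frac1p\Bigr)\{x=0\}+\Bigl(1-\frac1{p+1}\Bigr)\{y=0\}.$$
Then $X$ is smooth and $(X/Z\ni o,B)$ is a 0-pair. Its minimal log discrepancy over the origin $o$ is $a=\frac1p+\frac1{p+1}$. It is computed by the blowup of the reduced fiber $F=E/\mu_r$.

Both $X$ and $Z$ are canonical, and both are lc with the boundary $\operatorname{div}(xy)$. Since $B\le(1-\frac1{p+1})\operatorname{div}(xy)$, the pair $(X,B)$ and the corresponding quotient pair $(Z,B_Z)$ are $\frac1{p+1}$-lc. Every $T$ in Definition 2 is birational to $X$ or to $Z$. In the second case, the product cover gives $c_Q(B)\ge a(Q;Z,B_Z)$. So $(X,B)$ is strictly $\frac1{p+1}$-lc.

Let $B^+\ge B$ be a complement which is $a$-lc over $o$. The support of $B^+-B$ cannot contain $F$. Since $(B^+-B)\cdot F=0$, it misses $F$. Thus $B^+=B$ near $F$, and the 0-pair is maximal $a$-lc.

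The multiplicities of $B$ are standard, so every $n$-complement is monotonic. An $n$-complement which is $a$-lc over $o$ therefore requires $n(K+B)\sim0$ near $F$. This gives an invariant form
$$h(x,y)\,\frac{(dx\wedge dy\wedge de)^{\otimes n}}{x^{\,n-n/p}\;y^{\,n-n/(p+1)}},\qquad h(0,0)\ne0 .$$
Invariance forces $r$ to divide $n/(p(p+1))$. Hence $n\ge r$, whereas $a$, $\delta$ and the multiplicities do not depend on $r$. $\square$

## 3. Adjunction

Let $g\colon X\to T$ be a contraction and $(X,B)$ a klt $\mathbb Q$-pair with $K+B\sim_{\mathbb Q}0$ over $T$. The *divisorial part of adjunction* is the b-divisor with multiplicities $1-c_Q(B)$. Its trace $C$ on $T$ is a boundary.

The following proposition is a consequence of (A). The argument follows the Fano type case [B1, Proposition 6.3], and we claim no novelty for it; see also [U].

**Proposition 1.** *There is $q=q(d,\Gamma)$ with the following property. Suppose that $\dim X\le d$ and $B\in\Gamma$. Then there is a $\mathbb Q$-Cartier $\mathbb Q$-divisor $L$ on $T$ with $q(K+B)\sim q\,g^*L$. For every such $L$ and every prime b-divisor $Q$ of $T$,*
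$$\lambda_Q:=c_Q(B)+\operatorname{mult}_QL\in\tfrac1q\mathbb Z .$$

*Proof.* *Step 1. A pluricanonical form.* Choose $q$ with $q\Gamma\subset\mathbb Z$ and, by (A), with $q(K+B)\sim0$ on the generic fiber. A further divisibility condition, depending only on $d$ and $\Gamma$, appears in Step 3.

There is a rational $q$-canonical form $\eta$ such that $\operatorname{div}\eta+qB$ is vertical. A rational function with vertical divisor comes from $T$, and $K+B\sim_{\mathbb Q}0$ over $T$. Hence $\operatorname{div}\eta+qB=q\,g^*L$ for some $L$. Every $L$ in the statement arises in this way.

Put $a_\eta(P)=1+\frac1q\operatorname{ord}_P\eta$. For $P$ over $Q$,
$$a_\eta(P)=a(P;X,B)+m_P\operatorname{mult}_QL,\qquad\text{so}\qquad\lambda_Q=\min_Pa_\eta(P)/m_P. \tag{1}$$
The minimum is attained on a log resolution.

Pass to a smooth model of $T$ on which $Q$ is a divisor. Restrict to a general complete intersection curve through a general point of $Q$, and restrict $\eta$ by residue. By Bertini's theorem on the resolution, this preserves the numbers in (1) and the assumptions on the generic fiber. Only these are used below. So we may assume that $Q$ is a point of a smooth curve $T$.

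*Step 2. A model with reduced fiber in the boundary.* Shrink $T$ around $Q$. Let $W$ be a log resolution with reduced fiber $F$ over $Q$. Let $\Delta$ be the sum of the transform of the horizontal part of $B$ and the horizontal exceptional divisors, the latter with a rational multiplicity less than $1$ and close to $1$. Put
$$G=\tfrac1q\operatorname{div}\eta+\Delta+F-\lambda_Q\,g^*Q\ \sim_{\mathbb Q}\ K_W+\Delta+F .$$
By (1), $G$ is effective and its support omits a component of $F$. Its horizontal part is supported exactly on the horizontal exceptional divisors.

For small $\varepsilon>0$, the pair $(W,\Delta+F-\varepsilon g^*Q)$ is klt. Its generic fiber has a good minimal model of Kodaira dimension zero. By [HX, Theorem 2.12 and Corollary 2.9], the MMP with scaling over $T$ ends in a good minimal model $V$. We keep the same letters for transforms on $V$.

The MMP contracts only components of $G$. On $V$ the divisor $G$ is semiample and has Kodaira dimension zero on the generic fiber, so it is vertical. It still omits a component of the fiber, so $G=0$ by Zariski's lemma.

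Thus $(V,\Delta+F)$ is $\mathbb Q$-factorial and dlt, with $\Delta\in\Gamma$. Moreover,
$$D:=q\lambda_Q\,g^*Q=\operatorname{div}\eta+q(\Delta+F)$$
is an integral Weil divisor.

*Step 3. Restriction to the fiber.* By adjunction, $(F,\operatorname{Diff}_F\Delta)$ is a connected projective slc pair with $\mathbb Q$-linearly trivial log canonical divisor. Its multiplicities lie in a rational dcc set determined by $\Gamma$. By the global acc [HMX, Theorem 1.5], applied to the components of $F$, they lie in a finite set. By (A), we can choose $q$ from the outset so that
$$q(K_F+\operatorname{Diff}_F\Delta)\sim0 .$$

The divisor $D$ is Cartier at every point of $F$ of codimension two in $V$. Indeed, either $V$ is smooth there, or $(V,F)$ is a plt cyclic quotient. In the second case, local intersection with $F$ embeds the local class group in $\mathbb Q/\mathbb Z$. The class of $D$ goes to zero because $q\operatorname{Diff}_F\Delta$ is integral.

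The sheaves $\mathcal O_V(D)$ and $\mathcal O_V(D-F)$ are Cohen–Macaulay [KM, Corollary 5.25]. Their quotient is therefore $S_2$ on $F$. By adjunction it is isomorphic to $\mathcal O_F$, and we obtain
$$0\to\mathcal O_V(D-F)\to\mathcal O_V(D)\to\mathcal O_F\to0 .$$

*Step 4. Extension.* The sheaf $R^1g_*\mathcal O_V(D-F)$ is torsion free. To see this, take a log resolution $\pi\colon U\to V$ and write $K_U+\Delta_U=\pi^*(K_V+\Delta)$. Put
$$N=\lceil\pi^*(D-F)-\Delta_U\rceil .$$
Since $D-F\sim_{\mathbb Q}K_V+\Delta$, the divisor $N$ is $\mathbb Q$-linearly equivalent to $K_U$ plus a normal crossing boundary with multiplicities less than $1$. Since $(V,\Delta)$ is klt, relative vanishing gives $R\pi_*\mathcal O_U(N)=\mathcal O_V(D-F)$. Kollár's torsion freeness theorem now applies.

Consequently $1\in H^0(F,\mathcal O_F)$ lifts to a section of $\mathcal O_V(D)$ near $F$. This is a rational function $h$ such that $\operatorname{div}h+D$ is effective and contains no component of $F$. It is regular on the generic fiber, so it comes from $T$. Hence $q\lambda_Q=-\operatorname{ord}_Qh\in\mathbb Z$. $\square$

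**Corollary 1.** *Define the moduli part $\mathcal M$ by $L=K_T+C+\mathcal M_T$, and similarly on higher models. Then $(T,C+\mathcal M)$ is a bd-pair of index $q$ with log discrepancies $c_Q(B)$. If it is $\delta$-lc, then the denominators of $C$ are bounded in terms of $d,\Gamma,\delta$.*

*Proof.* By [A], $\mathcal M$ descends to a relatively nef divisor on a smooth model. Its multiplicity at $Q$ is congruent to $\lambda_Q$ modulo $\mathbb Z$. So $q\mathcal M$ is b-Cartier.

Let $Q$ be a prime divisor on $T$, and let $P$ be a prime divisor on $X$ dominating it. Put $b=\operatorname{mult}_PB$. By (1),
$$1-b-m_P\,c_Q(B)=a_\eta(P)-m_P\lambda_Q\in\tfrac1q\mathbb Z_{\ge0}.$$
Thus $q\,m_P\,c_Q(B)$ is an integer and $m_P\le1/\delta$. $\square$

## 4. Complements on the base

We need the klt complement theorem for bd-pairs. The device of adding a multiple of a principal divisor and removing it afterwards goes back to [B3] and [C].

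**Proposition 2.** *Let $(T/Z\ni o,C+\mathcal M)$ be a $\delta$-lc bd-pair of index $q$, with $\dim T\le d$ and $qC$ integral. Suppose that $H=-(K_T+C+\mathcal M_T)$ is ample over $Z$. Then the bd-pair has a monotonic klt $n$-complement with $n=n(d,q,\delta)$. If $Z$ is a point, then $nH$ is Cartier and free.*

*Proof.* We may assume that $\delta\le1$. Write $a(Q)$ for the log discrepancies of the bd-pair.

*Step 1. An ordinary boundary.* Take a log resolution $\pi\colon T'\to T$ to which $\mathcal M$ descends, and let $C'$ be the crepant subboundary. The divisor $\mathcal M_{T'}+\frac12\pi^*H$ is nef and big over $Z$. On a sufficiently high $T'$, Kodaira's lemma and Bertini's theorem give an effective representative $R$ with arbitrarily small multiplicities, such that $C'+R$ has normal crossings.

Put $\Theta=\pi_*(C'+R)$. Then $(T,\Theta)$ is $\delta/2$-lc and $-(K_T+\Theta)\sim_{\mathbb Q}H/2$. Also $a(Q;T,\Theta)\le a(Q)$ for every $Q$. In particular, $T/Z$ has Fano type.

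*Step 2. The global case.* If $Z$ is a point, then $T$ belongs to a bounded family by [B2]. By [HJ], the Cartier indices of $\mathbb Q$-Cartier Weil divisors on $T$ are bounded. This applies to $qH$. By effective base point freeness [K], a bounded multiple of $H$ is free.

*Step 3. One b-divisor at a time.* For $n$ divisible by $q$, put
$$a_n(Q)=a(Q)-\tfrac1n\min\{\operatorname{mult}_QD:\ D\in|nH|\}.$$
We claim that, for some $n=n(d,q,\delta)\ge2$, the system is nonempty and $a_n(Q)>0$ for every $Q$.

Since $Z$ is affine, the direct image of $\mathcal O_T(nH)$ is globally generated. So the minimum can be computed with sections defined near any point of the image $V\subseteq Z$ of $Q$.

Put $s=\dim V$, and choose a map $Z\to\mathbb A^s$ which is generically finite on $V$. Pass to its geometric generic fiber, whose ground field is abstractly isomorphic to $\mathbb C$. Take a component of $Q$ and the corresponding components of $T$ and $Z$. This preserves the hypotheses and, by flat base change, the number $a_n(Q)$. So we may assume that $V$ is a closed point $z$.

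If $\dim Z=0$, the claim follows from Step 2. Otherwise, apply (C) to $(T,\Theta)$ and decrease $\tau$ to $1/l$, where $l$ is an integer depending only on $d$ and $\delta$. By Step 1, the bd-pair
$$\bigl(T,\ C+\tfrac1l\operatorname{div}h+\mathcal M\bigr)$$
is lc over a neighborhood of $z$. By (D), it has a monotonic $n$-complement $C^+$, with $n$ bounded and divisible by $ql$.

The effective divisor $D=n(C^+-C-\frac1l\operatorname{div}h)$ belongs to $|nH|$ near $z$. Log canonicity of the complement gives
$$a(Q)-\tfrac1n\operatorname{mult}_QD\ \ge\ \tfrac1l\operatorname{ord}_Qh\ >\ 0 .$$
A common multiple of the indices in the two cases proves the claim.

*Step 4. All b-divisors at once.* Choose finitely many generators of $H^0(T,nH)$ over $\mathcal O(Z)$, and let $D$ be the divisor of a general linear combination. Take a log resolution of this system and of the bd-pair. By Step 3, the crepant subboundary plus $1/n$ of the fixed part has multiplicities less than $1$. The free part is smooth and transversal, with multiplicity $1/n<1$. So $C+D/n$ is a klt $n$-complement. $\square$

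## 5. Lifting of complements

*Proof of Theorem 1.* *Step 1. The anticanonical fibration.* Let $B^+$ be a strictly $\delta$-lc $\mathbb R$-complement. It is klt, so rational approximation gives a klt $\mathbb Q$-complement $B'\ge B$. For small rational $\varepsilon>0$, the pair $(X,B'+\varepsilon(B'-B))$ is klt, and
$$K+B'+\varepsilon(B'-B)\sim_{\mathbb Q}-\varepsilon(K+B).$$
By (B), this divisor is semiample on a very general fiber of $X/Z$. It is therefore nef and abundant over $Z$, and hence semiample over $Z$ [F, Theorem 1.1]. Let $g\colon X\to T/Z$ be the corresponding contraction.

*Step 2. The base.* Since $B\le B^+$, strictness gives $c_Q(B)\ge c_Q(B^+)\ge\delta$ for every prime b-divisor $Q$ of $T$. By Proposition 1 and Corollary 1,
$$q(K+B)\sim q\,g^*(K_T+C+\mathcal M_T). \tag{2}$$
After $q$ is replaced by a bounded multiple, $(T,C+\mathcal M)$ satisfies the hypotheses of Proposition 2. Let $C^+\ge C$ be the resulting klt $n$-complement, with $q\mid n$.

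*Step 3. Lifting.* Put $B_n=B+g^*(C^+-C)$. Then $B_n\ge B$, and $n(K+B_n)\sim0$ by (2). The log discrepancies of b-divisors dominating $T$ are unchanged. For $P$ over $Q$,
$$a(P;X,B_n)\ge m_P\bigl(c_Q(B)-\operatorname{mult}_Q(C^+-C)\bigr)>0 .$$
So $(X,B_n)$ is klt, which proves part (1).

*Step 4. The converse.* Let $B^+$ be a klt $n$-complement, and take $X\dashrightarrow Y\to T$ as in Definition 2. The pair $(Y,B_Y^+)$ is crepant to $(X,B^+)$. Its multiplicities belong to $\Gamma_n=\frac1n\mathbb Z\cap[0,1]$.

Take $q=q(d,\Gamma_n)$ from Proposition 1. It is divisible by $n$, so we may take $L=0$. Every $c_Q(B^+)$ is then a positive element of $\frac1q\mathbb Z$. Thus part (2) holds with $\delta=1/q$. $\square$

*Proof of Theorem 2.* Freeness follows from (2) and the last assertion of Proposition 2.

Suppose that an $a$-lc $\mathbb R$-complement exists. Then $(X,B)$ is $a$-lc. Since divisors on $X$ count in the global case, $a\le1$.

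If $a<1$, take a multiple $n'$ of $n$ with $1/n'\le1-a$, and a general $D\in|-n'(K+B)|$. By Bertini's theorem on a log resolution, $(X,B+D/n')$ is $a$-lc.

If $a=1$, the given complement is zero. Hence $B=0$ and $K\equiv0$. Freeness then gives $nK\sim0$. $\square$

*Proof of Addendum 1.* Replace $X$ by a small $\mathbb Q$-factorialization, and choose $B'$ and $\varepsilon$ as above. The log canonical divisor of $(X,B'+\varepsilon(B'-B))$ is $\mathbb Q$-linearly equivalent to an effective divisor. So this pair has a log minimal model $X^\sharp$ over $Z$, by assumption or, for $d\le5$, by [B4].

The divisor $-(K_{X^\sharp}+B_{X^\sharp})$ is nef over $Z$. The given $\mathbb R$-complements descend crepantly to $X^\sharp$ and keep their properties. Theorems 1 and 2 provide a complement on $X^\sharp$.

On a common resolution, the pullback of $K+B$ is at most the pullback of $K_{X^\sharp}+B_{X^\sharp}$. Therefore the crepant transform of this complement on $X$ is at least $B$. It has the same index and the same log discrepancies. $\square$

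## 6. Applications

**Corollary 2** (Cartier sections without Fano type). *In Theorem 1(1), suppose that $\dim Z>0$. There is a nonzero function $h$ on $Z$, vanishing at $o$, such that $(X,B+\tau\operatorname{div}h)$ is lc over a neighborhood of $o$. Here $\tau>0$ depends only on $d$ and $\delta$.*

*Proof.* Apply (C) to the boundary $\Theta$ on the base $T$ of the anticanonical fibration. Then use the inequality in Step 3 of the proof of Theorem 1. $\square$

The next result shows that, for klt 0-pairs, the base in the example of Addendum 2 has the smallest possible dimension.

**Corollary 3** (Lc index over curves). *Let $(X/Z\ni o,B)$ be a klt 0-pair with $\dim X=d$, $B\in\Gamma$ and $\dim Z\le1$. If it is strictly $\delta$-lc over $o$, then $I(K+B)\sim0$ near the fiber, with $I=I(d,\Gamma,\delta)$.*

*Proof.* Over a point this is (A). Over a curve, apply Section 3 with $T=Z$. By Proposition 1 and the proof of Corollary 1, both $\lambda_o$ and $c_o(B)$ have bounded denominators. Hence so does $\operatorname{mult}_oL$. $\square$

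**Corollary 4.** *Let $(X/Z\ni o,B)$ be $\varepsilon$-lc, with $\dim X=d$ and $B\in\Gamma$. Suppose that $-(K+B)$ is semiample over $Z$, and that the general fiber of its contraction is rationally connected. Then the pair has a monotonic klt $n$-complement with $n=n(d,\Gamma,\varepsilon)$.*

*Proof.* By Birkar's theorem on bases of rationally connected Calabi–Yau fibrations [B3], the adjoint bd-pair is $\delta$-lc with $\delta=\delta(d,\varepsilon)>0$. Steps 2 and 3 of the proof of Theorem 1 use strictness only through this property. $\square$

## 7. Open problems

In Theorem 3 the given complement is $a$-lc over $o$, but it is only strictly $\delta$-lc over $o$ for a smaller $\delta$. This suggests using one constant for both.

**Conjecture.** *Let $a>0$, $\dim X=d$ and $B\in\Gamma$. If $(X/Z\ni o,B)$ has a strictly $a$-lc $\mathbb R$-complement, then it has a monotonic $a$-lc $n$-complement with $n=n(d,\Gamma,a)$.*

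For nef $-(K+B)$, Section 5 reduces this to the $a$-lc form of Proposition 2, which is a statement about Fano type bd-pairs. Theorem 2 proves it when $Z$ is a point. We do not know whether it holds in general.
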